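\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{Definition}{Definition}

\newcommand{\N}{\mathsf{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Differentially Private Secure Computation of Arbitrary Functions: Nodes Are Worth Exponentially Many Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many nodes are needed to compute an arbitrary function of $\M$ private inputs in one round, when any $\T$ nodes must have an $\epsilon$-differentially private (DP) view and the decoder is linear. Encoders and node computations are unrestricted, and the error is measured on the worst-case input. We show that this problem is equivalent to estimation under local DP. Any locally private estimator can be run on $\N$ nodes with the same mean and with variance reduced exponentially in $\N/\T$. Conversely, every $\N$-node scheme yields a locally private estimator with the same mean and a controlled second moment. Hence, for every bounded function of $\M$ bits and constant error, the optimal number of nodes is $\T$ times the logarithm of the local sample complexity, up to a logarithmic factor and a small change in the parameters. For symmetric Boolean functions we determine this number up to universal constants. In particular, for $\epsilon\le1$, multiplying $\M$ numbers in $[0,1]$ with small constant error takes $\Theta(\T\min\{\sqrt{\M},(\M/\epsilon^2)^{1/3}\})$ nodes, compared with $\M\T+1$ for exact computation.
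\end{abstract}

\section{Introduction}

In one-round secure multi-party computation (MPC), each of $\M$ data owners sends shares of an input to $\N$ nodes. Every node processes its shares alone, and a decoder takes a linear combination of the results. With perfect privacy against $\T$ colluding nodes, a product of $\M$ inputs can be computed exactly in this way if and only if $\N\ge\M\T+1$ \cite{bgw,biw}. The number of nodes therefore grows with the degree of the function.

Cadambe, Devulapalli, Jeong and Calmon \cite{cdjc} proposed to lower this cost by asking only for differential privacy (DP) and a small mean squared error. They found the optimal trade-off for two multiplicands. Hu and Cadambe \cite{hc} found it for $\M$ multiplicands when $(\M-1)\T<\N\le\M\T$, and gave bounds for $\N=\T+1$. Both works concern products of independent inputs, encoded by additive noise and multiplied at each node. The conclusion of \cite{hc} asks for a theory that covers general functions. The basic question for such a theory is: \emph{given a function $f$, how many nodes does it take to compute $f$ accurately under $\epsilon$-DP?}

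In this paper, we answer this question in terms of the local model of DP, in which one untrusted estimator sees one private report of each input. Let $n^*(f)$ be the number of independent runs of a local estimator that must be averaged to reach the target error. For every bounded function of $\M$ bits and constant error, we show that the least number of nodes $\N^*(f)$ satisfies
\begin{align}
\T\,\frac{\log n^*(f)}{\log(\M/\epsilon)}\ \lesssim\ \N^*(f)\ \lesssim\ \T\log n^*(f).
\end{align}
The upper bound allows an arbitrarily small fixed relative increase in $\epsilon$ and a factor of two in the error; see Corollary~\ref{cor:main}. Thus each additional $\T$ nodes are worth a constant factor in the number of samples, and no choice of encoders or node computations makes them worth more than a polynomial factor. The result extends to every fixed finite alphabet with a constant-factor change in $\epsilon$.

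For symmetric functions we remove the logarithm. The optimal error is governed by polynomial approximation of degree about $\K=\lceil\N/\T\rceil$ on \emph{windows} of about $\sqrt{\K\M}/\epsilon$ consecutive Hamming weights. For the product of $\M$ numbers in $[0,1]$ and small constant error, this gives
\begin{align}\label{eq:product}
\N^*=\Theta\Big(\T\cdot\min\big\{\sqrt{\M},\ (\M/\epsilon^2)^{1/3}\big\}\Big),\qquad 0<\epsilon\le1 .
\end{align}
Allowing error reduces the exponent of $\M$ from $1$ to $1/2$, and allowing constant leakage reduces it to $1/3$. Majority and signed products, in contrast, still need $\Theta(\M\T)$ nodes. We also show that for every Boolean function the saving over exact computation is at most polynomial.

\emph{Related Work:}
Our model is an approximate, real-valued form of additive homomorphic secret sharing \cite{bgilt}. Barkol, Ishai and Weinreb \cite{biw} proved the exact threshold for products. Their argument and the converses in \cite{cdjc,hc} use one input to eliminate each group of $\T$ nodes. Our converse builds on this idea, but sums over all choices of these inputs so as to obtain an exact identity for the mean of an arbitrary scheme. Our encoder combines a DP layer with a Shamir layer \cite{shamir}, as in \cite{cdjc,hc}, and our decoder is a form of Richardson extrapolation. For bits we use randomized response \cite{warner}, whose extremal role in multi-party DP was shown by Kairouz, Oh and Viswanath \cite{kov}. Cheu and Yan \cite{cy} prove lower bounds for multi-server DP in a different setting, where the analyst is also untrusted.

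When $f$ is a product of bits, the local problem is noisy population recovery. Its sample complexity is $\exp(\Theta(\M^{1/3}))$ for constant parameters, as shown by Polyanskiy, Suresh and Wu \cite{psw} and by De, O'Donnell and Servedio \cite{dos}. Our equivalence explains why the same exponent appears in \eqref{eq:product}, although our proofs do not use these results. We do use the known approximate degrees of symmetric functions \cite{ns,paturi,dewolf}. A different link between approximate degree and secret sharing, concerning the reconstruction function, appears in \cite{bivw}.

\emph{Notations:}
We write $[n]=\{1,\dots,n\}$, and $|b|$ for the Hamming weight of $b$. Logarithms are natural. $\E_a$ and $\Var_a$ refer to a fixed input $a$. For a function $F$ and a signed measure $\nu$, we write $\langle F,\nu\rangle=\int F\,d\nu$. Constants hidden by $O$, $\Omega$ and $\Theta$ in formal statements are universal.

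\section{System Model and Main Results}

\subsection{System Model}

The input is $a=(a_1,\dots,a_\M)\in\cA^\M$, and the target is $f:\cA^\M\to\mathbb{R}$. The alphabet $\cA$ is finite, of size $\Ls\ge2$, except where we explicitly allow $\cA=[0,1]$.

Owner $i$ applies a randomized encoder to $a_i$ and obtains $X_i=(X_i^{(1)},\dots,X_i^{(\N)})$. The shares take values in arbitrary measurable spaces, and different owners use independent randomness. Node $j$ outputs an arbitrary real function $\tilde V^{(j)}$ of $(X_1^{(j)},\dots,X_\M^{(j)})$, with finite second moment under every input. The decoder outputs
\begin{align}
\tilde V=\sum_{j=1}^{\N}d_j\tilde V^{(j)}
\end{align}
for fixed $d_j\in\mathbb{R}$. The encoders, node functions and coefficients form a \emph{coding scheme} $\mathcal{C}$. As in \cite{cdjc,hc}, privacy is required against the nodes and the decoder is linear. Some restriction on the decoder is needed, since the nodes could otherwise forward their shares.

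\begin{Definition}[$\T$-node $\epsilon$-DP]
A channel $(W_b)_{b\in\cA}$ is $\epsilon$-DP if $W_b\le e^{\epsilon}W_{b'}$ as measures for all $b,b'\in\cA$. A coding scheme is $\T$-node $\epsilon$-DP if the channel $a_i\mapsto(X_i^{(j)})_{j\in\mathcal{T}}$ is $\epsilon$-DP for every $i$ and every set $\mathcal{T}$ of at most $\T$ nodes.
\end{Definition}

\begin{Definition}[Error and node complexity]
The error of a coding scheme is
\begin{align}
{\tt RMSE}(\mathcal{C})=\sup_{a\in\cA^\M}\big(\E_a[(\tilde V-f(a))^2]\big)^{1/2}.
\end{align}
For fixed $\T$, let $\N^*(f,\epsilon,\delta)$ be the least $\N$ for which some $\T$-node $\epsilon$-DP scheme has ${\tt RMSE}(\mathcal{C})\le\delta$.
\end{Definition}

On $[0,1]$, the privacy condition is that of \cite{hc} restricted to this interval. The error criterion differs: \cite{hc} averages over independent zero-mean inputs, whereas ${\tt RMSE}$ covers every input distribution on $\cA^\M$.

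\begin{Definition}[Local sample complexity]
In a \emph{local $\epsilon$-DP scheme}, each owner independently sends $a_i$ through an $\epsilon$-DP channel. The output $\hat V$ is any square-integrable function of the $\M$ reports. Let $n^*(f,\epsilon,\delta)$ be the least integer $n\ge1$ for which some such scheme satisfies
\begin{align}
|\E_a\hat V-f(a)|\le\delta\quad\text{and}\quad\Var_a\hat V\le n\delta^2\qquad\text{for all }a .
\end{align}
\end{Definition}

An average of $n^*$ independent runs has bias and standard deviation at most $\delta$. Throughout, we put
\begin{align}
\K=\lceil\N/\T\rceil,\qquad\text{so that}\qquad(\K-1)\T<\N\le\K\T .
\end{align}

\subsection{Main Results}

We begin with achievability: nodes reduce variance exponentially.

\begin{theorem}\label{thm:ach}
Let $\hat V$ be the output of a local $\epsilon$-DP scheme. Let $\epsilon'>\epsilon>0$ and $0<\theta<\frac{e^{\epsilon'-\epsilon}-1}{e^{\epsilon'}-1}$. For all $\N$ and $\T$, there is a $\T$-node $\epsilon'$-DP coding scheme such that, for every input $a$,
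\begin{align}
\E_a\tilde V=\E_a\hat V,\qquad \Var_a\tilde V\le\frac{(1-\theta)^{\K}}{1-(1-\theta)^{\K}}\,\Var_a\hat V .
\end{align}
\end{theorem}

Theorem~\ref{thm:ach} is proved in Section~\ref{sec:ach}. The converse turns every coding scheme back into a local scheme.

\begin{theorem}\label{thm:conv}
Let $0<\epsilon\le1$, and let $\tilde V$ be the output of a $\T$-node $\epsilon$-DP coding scheme. Put $\epsilon_0=\epsilon$ if $\Ls=2$, and $\epsilon_0=28\min\{\K,\Ls^2\}\,\epsilon$ otherwise. There is a local $\epsilon_0$-DP scheme such that, for every input $a$,
\begin{align}
\E_a\hat V=\E_a\tilde V,\qquad \E_a[\hat V^2]\le\Big(\frac{16\Ls^2\M}{\epsilon}\Big)^{2(\K-1)}\max_{a'}\E_{a'}[\tilde V^2].
\end{align}
The maximum is over inputs $a'$ that differ from $a$ in fewer than $\K$ coordinates.
\end{theorem}

Theorem~\ref{thm:conv} is proved in Section~\ref{sec:conv}. The bound involves only the decoded value. This matters because the terms $d_j\tilde V^{(j)}$ can be arbitrarily large and nearly cancel, as they do in \cite{cdjc,hc}. For the minimal system $\N=\T+1$, the theorem applies to alphabets of any size with $\epsilon_0\le56\epsilon$.

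Together, the two theorems characterize node complexity.

\begin{corollary}\label{cor:main}
Let $f:\cA^\M\to[0,1]$ and $\epsilon,\delta,\gamma\in(0,1]$. Put $\epsilon_1=\epsilon$ if $\Ls=2$, and $\epsilon_1=28\Ls^2\epsilon$ otherwise. Then
\begin{align}
\N^*(f,\epsilon,\delta)&>\T\cdot\frac{\log\big(\delta^2\,n^*(f,\epsilon_1,\delta)/5\big)}{2\log(16\Ls^2\M/\epsilon)},\\
\N^*\big(f,(1+\gamma)\epsilon,2\delta\big)&\le1+\frac{7\T}{\gamma}\log\big(2n^*(f,\epsilon,\delta)\big).
\end{align}
\end{corollary}

We next consider symmetric functions. For $\varphi:\{0,\dots,\M\}\to\mathbb{R}$ and $a\in[0,1]^\M$, let $f_\varphi(a)=\E\,\varphi(|B|)$, where the $B_i\sim\mathrm{Bernoulli}(a_i)$ are independent. This is the multilinear polynomial that equals $\varphi(|a|)$ on $\{0,1\}^\M$. For example, the indicator of $\{\M\}$ gives $\prod_ia_i$. Define the windowed approximation error
\begin{align}
\cE(\varphi;d,R)=\max_{\substack{0\le u\le u'\le\M\\ u'-u\le R}}\ \min_{\deg p\le d}\ \max_{u\le n\le u'}|\varphi(n)-p(n)|,
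\end{align}
where $u,u',n$ are integers.

\begin{theorem}\label{thm:symach}
Let $\cA=[0,1]$ and $0<\epsilon\le1$. For all $\varphi,\N,\T$, there is a $\T$-node $\epsilon$-DP scheme for $f_\varphi$ with
\begin{align}
{\tt RMSE}(\mathcal{C})\le2\,\cE\big(\varphi;\,\K-1,\ 100\sqrt{\K\M}/\epsilon\big).
\end{align}
\end{theorem}

\begin{theorem}\label{thm:symconv}
Let $\cA=\{0,1\}$, $0<\epsilon\le1$ and $c_0=10^{-5}/2$. Every $\T$-node $\epsilon$-DP scheme for $f_\varphi$ satisfies
\begin{align}
{\tt RMSE}(\mathcal{C})\ge\tfrac12\,\cE\big(\varphi;\,2\K-1,\ c_0\min\{\M,\sqrt{\K\M}/\epsilon\}\big).
\end{align}
\end{theorem}

These theorems are proved in Appendices~\ref{app:symach} and~\ref{app:symconv}. A scheme on $[0,1]$ restricts to a scheme on $\{0,1\}$, so each theorem holds for both alphabets. For non-constant $\varphi:\{0,\dots,\M\}\to\{0,1\}$, let
\begin{align}
t(\varphi)=1+\max\big\{\min(n,\M-1-n):\ \varphi(n)\ne\varphi(n+1)\big\}.
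\end{align}

\begin{corollary}\label{cor:sym}
Let $\varphi$ be non-constant and $\{0,1\}$-valued. Let $0<\epsilon\le1$, $0<\delta\le1/6$ and $\tau=\min\{\M,\,t(\varphi)+\log(1/\delta)\}$. On either alphabet $\{0,1\}$ or $[0,1]$,
\begin{align}
\N^*(f_\varphi,\epsilon,\delta)=\Theta\Big(\T\cdot\min\big\{\sqrt{\M\tau},\ (\M\tau^2/\epsilon^2)^{1/3}\big\}\Big).
\end{align}
\end{corollary}

The product has $t(\varphi)=1$, which gives \eqref{eq:product}. Majority and parity have $t(\varphi)=\Theta(\M)$, and parity corresponds to the signed product $\prod_i(1-2a_i)$. The theorems also apply to real-valued nonlinearities, such as the rectifier used in neural networks.

\begin{corollary}\label{cor:relu}
Let $f(a)=\max\{0,|a|-\lfloor\M/2\rfloor\}$ on $\{0,1\}^\M$, and let $0<\epsilon\le1$. If $\K\le c\M$ for a small universal $c>0$, then the optimal ${\tt RMSE}$ is $\Theta\big(\min\{\M/\K,\ \epsilon^{-1}\sqrt{\M/\K}\}\big)$.
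\end{corollary}

Finally, let $\deg f$ be the degree of the real multilinear polynomial representing $f$.

\begin{corollary}\label{cor:bool}
For every non-constant $f:\{0,1\}^\M\to\{0,1\}$, $0<\epsilon\le1$ and $0<\delta\le1/6$,
\begin{align}
\Omega\big(\T(\deg f)^{1/6}\big)\le\N^*(f,\epsilon,\delta)\le\T\deg f+1 .
\end{align}
\end{corollary}

A Boolean function of bounded degree depends on a bounded number of variables \cite{ns}. These are therefore the only Boolean functions that $O(\T)$ nodes can compute in this regime. The corollaries are proved in Appendix~\ref{app:cor}.

\section{Illustrative Examples}\label{sec:ex}

The examples use randomized response with parameter $\epsilon$, which keeps a bit $a_i$ with probability $e^\epsilon/(1+e^\epsilon)$ and flips it otherwise. Rescaling the report gives $\hat a_i\in\{-\frac1{e^\epsilon-1},\frac{e^\epsilon}{e^\epsilon-1}\}$ with mean $a_i$. Its variance and range are
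\begin{align}\label{eq:rr}
\sigma^2=\frac{e^\epsilon}{(e^\epsilon-1)^2},\qquad\beta=\frac{e^\epsilon+1}{e^\epsilon-1}=|\hat a_i|+|1-\hat a_i| .
\end{align}
For $\epsilon\le1$ we have $\sigma^{-2}\le2\epsilon^2$, $\beta\le2.17/\epsilon$ and $\beta^2/\sigma^2\le5.09$.

\subsection{$\M=2$, $\N=2$, $\T=1$: what a second node can do}

Let $f=a_1a_2$ and $\xi_i=\hat a_i-a_i$. The unbiased local estimator is
\begin{align}
\hat a_1\hat a_2=a_1a_2+(a_1\xi_2+a_2\xi_1)+\xi_1\xi_2 .
\end{align}
Give both reports to both nodes. Also give node $j$ the shares $a_i+jS_i$, where the $S_i$ are wide Laplace variables that cost almost no privacy. Node $j$ outputs $\frac12[(a_1+jS_1)\hat a_2+(a_2+jS_2)\hat a_1]$. Then
\begin{align}
2\tilde V^{(1)}-\tilde V^{(2)}=a_1a_2+\tfrac12(a_1\xi_2+a_2\xi_1).
\end{align}
The noise of order $v$ has been multiplied by $\pi(v)=1-v/2$. In general, any polynomial $\pi$ of degree below $\K$ with $\pi(0)=1$ can be applied in this way to any local estimator.

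\subsection{Arbitrary $\M$, $\N=2$, $\T=1$: what a second node cannot do}

Let $h$ be the multilinear extension of the mean of a given scheme. The local estimator $h(\hat a)$ is the integral of $\tilde V$ against a product of $\M$ random signed measures. Privacy lets us split each factor into a part that does not increase second moments and a part that is invisible to a chosen node. We split with respect to node 1 until the first invisible part is taken, and with respect to node 2 after that. A term with two invisible parts is invisible to both nodes, so it vanishes. Only $\M+1$ terms remain, and each is bounded in terms of $\tilde V$ alone.

\subsection{The product of $\M$ bits: why the exponent is $1/3$}

Informally, $\sum_i\hat a_i$ locates $|a|$ within a window of length $R\approx\sqrt{\K\M}/\epsilon$, except with probability $e^{-\Omega(\K)}$. This probability offsets the growth of a polynomial of degree $\K$ outside the window. So the nodes only need a polynomial that is accurate on the window. Detecting its endpoint takes degree about $\sqrt R$. Solving $\K^2\approx\sqrt{\K\M}/\epsilon$ gives $\K\approx(\M/\epsilon^2)^{1/3}$.

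\section{Achievability: Proof of Theorem~\ref{thm:ach}}\label{sec:ach}

\subsection{Encoding Schemes}\label{sec:enc}

We first describe a general construction. Suppose that each owner has an $\epsilon''$-DP report $Y_i$, where $\epsilon''<\epsilon'$. Let $\vec e(a_i)$ be the indicator vector of $a_i$, or the number $a_i$ itself if $\cA=[0,1]$. Let $G(a,Y)$ be a polynomial of total degree less than $\K$ in $\vec e(a_1),\dots,\vec e(a_\M)$, whose coefficients are square-integrable functions of $Y=(Y_1,\dots,Y_\M)$.

Owner $i$ forms
\begin{align}
\vec p_i(x)=\vec e(a_i)+\sum_{\ell=1}^{\T}\vec S_{i,\ell}\,x^\ell
\end{align}
and sends $X_i^{(j)}=(Y_i,\vec p_i(j))$ to node $j$. The entries of the $\vec S_{i,\ell}$ are independent Laplace variables of scale $2\T/(\epsilon'-\epsilon'')$. Node $j$ evaluates $G$ with $\vec p_i(j)$ in place of $\vec e(a_i)$. The node outputs are values of one polynomial of degree at most $(\K-1)\T<\N$. Lagrange interpolation at $0$ is a fixed linear decoder, and it returns $\tilde V=G(a,Y)$ exactly.

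We now choose $Y$ and $G$. Let $(W_{i,b})_{b\in\cA}$ be the channels of the given local scheme, and let $F$ be its output function. Fix $b_*\in\cA$ and put $\nu_i=W_{i,b_*}$. The report $Y_i$ is drawn from the sharpened channel
\begin{align}
W'_{i,b}=\frac{W_{i,b}-\theta\nu_i}{1-\theta}.
\end{align}
This is a probability measure because $\theta<e^{-\epsilon}$. With $\mathbf{1}_y$ denoting the point mass at $y$, define the random measures
\begin{align}
\mu_i=(1-\theta)\mathbf{1}_{Y_i}+\theta\nu_i,\qquad \xi_i=\mu_i-W_{i,a_i}.
\end{align}
Then $\xi_i$ has total mass zero and mean zero. For $\cS\subseteq[\M]$, let
\begin{align}
J_\cS=\Big\langle F,\ \bigotimes_{i\in\cS}\xi_i\otimes\bigotimes_{i\notin\cS}W_{i,a_i}\Big\rangle .
\end{align}
Every $W_{i,b}$ and $W'_{i,b}$ is bounded by a multiple of $W_{i,a_i}$. Hence all such partial integrals of $F$ are almost surely defined and square-integrable.

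\begin{lemma}\label{lem:poly}
For $0<\rho<1$, there is a real polynomial $\pi$ of degree less than $\K$ with
\begin{align}
\pi(0)=1,\qquad\sum_{v\ge1}\pi(v)^2\rho^{2v}=\frac{\rho^{2\K}}{1-\rho^{2\K}} .
\end{align}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:poly}.
\end{proof}

Take $\rho^2=1-\theta$ and define
\begin{align}
G(a,Y)=\sum_{\cS\subseteq[\M]}\pi(|\cS|)\,J_\cS .
\end{align}
We must check its degree. Expanding $\mu_i=W_{i,a_i}+\xi_i$ gives
\begin{align}\label{eq:lowdeg}
\sum_{|\cU|=r}\Big\langle F,\ \bigotimes_{i\in\cU}\xi_i\otimes\bigotimes_{i\notin\cU}\mu_i\Big\rangle=\sum_{\cS}\binom{|\cS|}{r}J_\cS .
\end{align}
For fixed $Y$, the term indexed by $\cU$ depends on $a$ only through $(a_i)_{i\in\cU}$. It is therefore a polynomial of degree at most $r$ in the indicator vectors. Since $\pi(v)$ is a linear combination of the $\binom vr$ with $r<\K$, the degree of $G$ is less than $\K$.

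\subsection{Differential Privacy Analysis}\label{sec:dp}

By continuity, there is $\epsilon''\in(\epsilon,\epsilon')$ with $\theta(e^{\epsilon''}-1)\le e^{\epsilon''-\epsilon}-1$. For all $b,b'$,
\begin{align}
W_{i,b}+\theta(e^{\epsilon''}-1)\nu_i\le e^{\epsilon}\big(1+\theta(e^{\epsilon''}-1)\big)W_{i,b'}\le e^{\epsilon''}W_{i,b'} .
\end{align}
Rearranging gives $W'_{i,b}\le e^{\epsilon''}W'_{i,b'}$, so $Y_i$ is $\epsilon''$-DP.

Next, fix a set $\mathcal{T}$ of at most $\T$ nodes, and write $\prod_{j\in\mathcal{T}}(1-x/j)=1+\sum_\ell u_\ell x^\ell$. Then $\sum_\ell|u_\ell|\le\prod_{j=1}^{\T}(1+1/j)-1=\T$. A change of $a_i$ changes $\vec e(a_i)$ by a vector $\vec d$ with $\|\vec d\|_1\le2$. Adding $u_\ell\vec d$ to each $\vec S_{i,\ell}$ restores all shares held by $\mathcal{T}$. This shift has $\ell_1$ norm at most $2\T$, so it changes the Laplace density by a factor of at most $e^{\epsilon'-\epsilon''}$. The Laplace variables are independent of $Y_i$, so the scheme is $\T$-node $\epsilon'$-DP. This argument applies to every instance of the general construction.

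\subsection{Accuracy Analysis}

Fix $a$. Since $(1-\theta)W'_{i,a_i}\le W_{i,a_i}$, every $\phi\in L^2(W_{i,a_i})$ satisfies
\begin{align}
\E_a\langle\phi,\xi_i\rangle^2=(1-\theta)^2\,\Var_{W'_{i,a_i}}\phi\le(1-\theta)\,\Var_{W_{i,a_i}}\phi .
\end{align}
So the linear map $\phi\mapsto\langle\phi,\xi_i\rangle$ has norm at most $\rho$ between the two $L^2$ spaces.

Let $F=\sum_\cS F_\cS$ be the orthogonal (Hoeffding) decomposition under $\bigotimes_iW_{i,a_i}$ \cite[Ch.~8]{od}. Here $F_\cS$ depends only on the coordinates in $\cS$ and has mean zero in each of them. Only $F_\cS$ contributes to $J_\cS$. Operator norms multiply under tensor products of Hilbert spaces, so $\E_aJ_\cS^2\le\rho^{2|\cS|}\|F_\cS\|_2^2$.

The $\xi_i$ are independent with mean zero, so the $J_\cS$ are orthogonal. Also $J_\emptyset=\E_a\hat V$. Hence $\E_aG=\E_a\hat V$, and Lemma~\ref{lem:poly} gives
\begin{align}
\Var_aG\le\sum_{\cS\ne\emptyset}\pi(|\cS|)^2\rho^{2|\cS|}\|F_\cS\|_2^2\le\frac{\rho^{2\K}}{1-\rho^{2\K}}\,\Var_a\hat V .
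\end{align}
This proves Theorem~\ref{thm:ach}.

\section{Converse: Proof of Theorem~\ref{thm:conv}}\label{sec:conv}

Partition the nodes into $\K$ groups of size at most $\T$. Then $\tilde V=F(X_1,\dots,X_\M)$ with $F=\sum_{g=1}^{\K}F_g$, where $F_g$ depends only on the shares held by group $g$. Let $P_{i,b}$ be the law of $X_i$ when $a_i=b$. Let $P^g_{i,b}$ be its \emph{$g$-marginal}, that is, its marginal on the shares of group $g$. Every signed measure used below for coordinate $i$ is bounded in absolute value by a multiple of $\sum_bP_{i,b}$, so all integrals exist.

Linearity of the decoder enters only through the following fact.

\begin{lemma}\label{lem:vanish}
Let $\nu_1,\dots,\nu_\M$ be such signed measures. If for every $g\in[\K]$ some $\nu_i$ has zero $g$-marginal, then $\langle F,\bigotimes_i\nu_i\rangle=0$.
\end{lemma}
\begin{proof}
The integral of $F_g$ is taken against the product of the $g$-marginals, which is zero.
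\end{proof}

We also need one report per owner that is at least as informative, in a second-moment sense, as the view of each group.

\begin{lemma}\label{lem:report}
Let $W^1,\dots,W^\K$ be $\epsilon$-DP channels on $\cA$, with $\epsilon\le1$, and let $\epsilon_0$ be as in Theorem~\ref{thm:conv}. There is an $\epsilon_0$-DP channel with output $Z\in\mathbb{R}^{\cA}$ such that, for every input $b_0\in\cA$:
\begin{enumerate}
\item[(i)] $\E Z=\vec e(b_0)$;
\item[(ii)] $\E\big(\sum_bZ(b)\langle\phi,W^g_b\rangle\big)^2\le\langle\phi^2,W^g_{b_0}\rangle$ for every $g$ and every $\phi\in L^2(W^g_{b_0})$;
\item[(iii)] $(\E\|Z\|_1^2)^{1/2}\le4\Ls^2/\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:report}.
\end{proof}

Owner $i$ releases the report $Z_i$ that Lemma~\ref{lem:report} gives for the channels $(P^g_{i,b})_b$. For $z\in\mathbb{R}^\cA$, put $P_i[z]=\sum_bz(b)P_{i,b}$. The local estimator is
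\begin{align}
\hat V=\Big\langle F,\ \bigotimes_{i=1}^{\M}P_i[Z_i]\Big\rangle .
\end{align}
It is a function of the reports alone. By multilinearity and (i), $\E_a\hat V=\E_a\tilde V$ for every $a$.

To bound its second moment, fix $a$. Let $B=\max_{a'}(\E_{a'}[\tilde V^2])^{1/2}$, with $a'$ as in the theorem. Define
\begin{align}
Q_{i,g}[z]=\Big(\sum_bz(b)\frac{dP^g_{i,b}}{dP^g_{i,a_i}}\Big)P_{i,a_i},\qquad D_{i,g}[z]=P_i[z]-Q_{i,g}[z].
\end{align}
The likelihood ratios exist and are at most $e^\epsilon$ by privacy. The measures $Q_{i,g}[z]$ and $P_i[z]$ have the same $g$-marginal, so $D_{i,g}[z]$ has zero $g$-marginal.

Expand $\bigotimes_iP_i[Z_i]$ from left to right, with a counter $g$ that starts at $1$. At coordinate $i$, substitute $P_i=Q_{i,g}+D_{i,g}$, and increase the counter in the term that takes $D_{i,g}$. Stop expanding a term when its counter reaches $\K+1$. Such a term contains a factor $D_{\cdot,g}$ for every $g$, so it contributes zero by Lemma~\ref{lem:vanish}. Each remaining term is determined by the set $\cU$ of its $D$-positions. With $g(i)=1+|\{u\in\cU:u<i\}|$, we obtain
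\begin{align}\label{eq:expansion}
\hat V=\sum_{|\cU|<\K}\hat V_\cU,\qquad
\hat V_\cU=\Big\langle F,\ \bigotimes_{i\in\cU}D_{i,g(i)}[Z_i]\otimes\bigotimes_{i\notin\cU}Q_{i,g(i)}[Z_i]\Big\rangle .
\end{align}

Fix $\cU$ and condition on $(Z_i)_{i\in\cU}$. Let $F^{\cU}$ be the function of $(X_i)_{i\notin\cU}$ obtained by integrating $F$ against the $D$-factors. We have
\begin{align}
|D_{i,g}[z]|\le\sum_b|z(b)|\,(P_{i,b}+e^\epsilon P_{i,a_i}).
\end{align}
The right side is a nonnegative combination of the laws $P_{i,b}$ with total weight $(1+e^\epsilon)\|z\|_1$. The triangle inequality and Jensen's inequality therefore give
\begin{align}\label{eq:FU}
\|F^{\cU}\|_{L^2(\bigotimes_{i\notin\cU}P_{i,a_i})}\le B\prod_{i\in\cU}(1+e^\epsilon)\|Z_i\|_1 .
\end{align}

The $Q$-factors cost nothing. Let $\phi\in L^2(P_{i,a_i})$, and let $\bar\phi$ be its conditional expectation given the shares of group $g$. Then
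\begin{align}
\langle\phi,Q_{i,g}[Z_i]\rangle=\sum_bZ_i(b)\langle\bar\phi,P^g_{i,b}\rangle .
\end{align}
By (ii), the second moment of this variable is at most $\|\bar\phi\|_2^2\le\|\phi\|_2^2$. So $\phi\mapsto\langle\phi,Q_{i,g}[Z_i]\rangle$ is a contraction of Hilbert spaces. Since the $Z_i$ are independent, $\hat V_\cU$ is the image of $F^\cU$ under a tensor product of contractions. Combining this with \eqref{eq:FU} and (iii),
\begin{align}
(\E_a\hat V_\cU^2)^{1/2}\le B\kappa^{|\cU|},\qquad\kappa=15\Ls^2/\epsilon .
\end{align}
Summing in \eqref{eq:expansion} gives
\begin{align}
(\E_a\hat V^2)^{1/2}\le B\sum_{r<\K}\binom{\M}{r}\kappa^r\le B(1+\kappa\M)^{\K-1}\le B\Big(\frac{16\Ls^2\M}{\epsilon}\Big)^{\K-1}.
\end{align}
This proves Theorem~\ref{thm:conv}.

\section{Conclusion}

With a linear decoder, the number of nodes needed for one-round DP computation is determined, up to a logarithmic factor, by the variance of the best locally private estimator. One architecture is nearly optimal for all functions of bits: a public private report of each input, together with a secret-shared low-degree correction. For symmetric Boolean functions the number of nodes is determined up to constants. For products of numbers in $[0,1]$ and constant $\epsilon\le1$, it grows as $\T\M^{1/3}$.

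Some gaps remain. We have not determined whether the factor $\log\M$ in Corollary~\ref{cor:main} is necessary. When both the alphabet and $\N/\T$ are large, Theorem~\ref{thm:conv} loses a growing factor in $\epsilon$, so general functions of real inputs are not fully characterized. Our converses assume $\epsilon\le1$ and do not cover nonlinear decoders. Finally, Theorem~\ref{thm:ach} does not bound the running time or the numerical precision of the nodes.

\appendices

\section{Achievability Proof (Symmetric Functions)}\label{app:symach}

Let $R=\lceil20\sqrt{\K\M}/\epsilon\rceil$ and $\omega=\cE(\varphi;\K-1,4R)$. Since $4R\le100\sqrt{\K\M}/\epsilon$, it suffices to reach error $2\omega$.

For a polynomial $p$ of degree less than $\K$, the map $a\mapsto\E\,p(|B|)$ is a polynomial of degree less than $\K$. If $R\ge\M$, one such $p$ is within $\omega$ of $\varphi$ everywhere. The construction of Section~\ref{sec:enc}, with constant reports, then has error at most $\omega$. So assume $R<\M$, which implies $\K\le R$.

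For each $u\in\{0,\dots,\M\}$, choose $p_u$ of degree less than $\K$ that is within $\omega$ of $\varphi$ at all integers of $[u-2R,u+2R]\cap[0,\M]$. We claim that for $n\in\{0,\dots,\M\}$ with $x=|n-u|/R>2$,
\begin{align}\label{eq:growth}
|p_u(n)-\varphi(n)|\le\omega e^{2\K x}.
\end{align}
Move monotonically from $u_0=u$ to $u_r=n$ in $r\le x+1$ integer steps of length at most $R$. The polynomial $q=p_{u_j}-p_{u_{j+1}}$ is bounded by $2\omega$ on $R+1$ consecutive integers within distance $R$ of $u_j$. These integers are within distance $(x+1)R$ of $n$. Put $d=\K-1$. If $d\ge1$, Lagrange interpolation at $d+1$ of them, with spacing $\lfloor R/d\rfloor\ge R/(2d)$, gives
\begin{align}
|q(n)|\le2\omega\,\frac{2^d\big((x+1)R\big)^d}{d!\,(R/2d)^d}\le2\omega\big(4e(x+1)\big)^d .
\end{align}
The final bound also holds for $d=0$. Sum over the steps and add $|p_n(n)-\varphi(n)|\le\omega$. The total is at most $\omega(4e(x+1))^\K\le\omega e^{2\K x}$, which proves \eqref{eq:growth}.

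Owner $i$ draws a $\mathrm{Bernoulli}(a_i)$ bit and applies randomized response with parameter $\epsilon/2$. The rescaled report $\hat a_i$ is $\epsilon/2$-DP, has mean $a_i$, and has range at most $5/\epsilon$. Let $U$ be a point of $\{0,\dots,\M\}$ nearest to $\sum_i\hat a_i$. Define
\begin{align}
G=\E\big[p_U(|B|)\,\big|\,U\big],
\end{align}
where $B$ is independent of the reports. By Sections~\ref{sec:enc} and~\ref{sec:dp}, a $\T$-node $\epsilon$-DP scheme outputs $G$.

Let $\Xi=\sum_i(\hat a_i-B_i)$. Then $\big|U-|B|\big|\le2|\Xi|$. Jensen's inequality and \eqref{eq:growth} give
\begin{align}
\E_a(G-f_\varphi(a))^2&\le\E\big(p_U(|B|)-\varphi(|B|)\big)^2\nonumber\\
&\le\omega^2\Big(1+\E\big[e^{8\K|\Xi|/R};\,|\Xi|>R\big]\Big)\le\omega^2\Big(1+e^{-\K}\,\E e^{9\K|\Xi|/R}\Big).
\end{align}
The summands of $\Xi$ are independent, have mean zero, and have range at most $6/\epsilon$. By Hoeffding's lemma,
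\begin{align}
\E e^{9\K|\Xi|/R}\le2\exp\Big(\frac{81\K^2}{R^2}\cdot\frac{36\M}{8\epsilon^2}\Big)\le2e^{\K}.
\end{align}
The mean squared error is thus at most $3\omega^2$, which proves Theorem~\ref{thm:symach}.

\section{Converse Proof (Symmetric Functions)}\label{app:symconv}

The following lemma says that the symmetrized mean of any scheme is close to a low-degree polynomial on each window.

\begin{lemma}\label{lem:window}
Consider a $\T$-node $\epsilon$-DP scheme on $\{0,1\}^\M$, with $\epsilon\le1$ and $\Var_{a'}\tilde V\le\delta^2$ for all $a'$. Fix an input $a$ and a set $\mathcal{I}$ of $m$ coordinates. Let $H(n)$ be the average of $\E_{a'}\tilde V$ over all $a'$ obtained from $a$ by flipping $n$ coordinates of $\mathcal{I}$. For every integer
\begin{align}
0\le R\le10^{-5}\min\{m,\sqrt{\K m}/\epsilon\},
\end{align}
there is a polynomial $p$ of degree less than $2\K$ with $|H(n)-p(n)|\le\delta$ for $n=0,\dots,R$.
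\end{lemma}

\begin{proof}
Put $v=2\K$. If $R<v$, interpolate. Otherwise let $s=\lceil R/v\rceil$, so that $R\le vs\le2R$. We use the notation of Section~\ref{sec:conv}.

\emph{Step 1: a linear functional.}
Let $\ell_{i,g}=dP^g_{i,1-a_i}/dP^g_{i,a_i}-1$. Under $P_{i,a_i}$ it has mean zero, and by \eqref{eq:chi} below its second moment is at most $2\epsilon^2$.

We define a linear functional $\Phi$ on polynomials of total degree at most $m$ in commuting variables $x,\lambda_1,\dots,\lambda_\K$. To evaluate $\Phi$ on a monomial, assign its factors to distinct, uniformly random coordinates of $\mathcal{I}$. Give coordinate $i$ the measure $P_{i,1-a_i}$ if it receives $x$, the measure $\ell_{i,g}P_{i,a_i}$ if it receives $\lambda_g$, and the measure $P_{i,a_i}$ if it receives nothing. Integrate $F$ against the product of these measures, and average over the assignment. Then $\Phi(x^n)=H(n)$.

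A product of at most $m$ affine forms is evaluated by the same rule, with one coordinate for each form and with the constant $1$ standing for $P_{i,a_i}$. The form $x-1-\lambda_g$ stands for a measure with zero $g$-marginal. By Lemma~\ref{lem:vanish},
\begin{align}\label{eq:ideal}
\Phi(q)=0\quad\text{whenever $\deg q\le m$ and $\textstyle\prod_{g=1}^{\K}(x-1-\lambda_g)$ divides $q$.}
\end{align}

Next, for $r\ge1$ and $n+r\le m/2$, we claim that
\begin{align}\label{eq:monomial}
|\Phi(x^n\lambda_{g_1}\cdots\lambda_{g_r})|\le\delta\,(2\epsilon^2)^{r/2}\binom{m-n}{r}^{-1/2}\le\delta\big(2\epsilon\sqrt{r/m}\big)^r .
\end{align}
Condition on the coordinates that receive $x$. They determine an input $a'$, and the conditional value is $\E_{a'}[F\Lambda]$. Here $\Lambda$ is the average of functions $\Lambda_\cS$ over the $r$-subsets $\cS$ of the other $m-n$ coordinates of $\mathcal I$. Each $\Lambda_\cS$ is an average of products containing one $\ell_{i,g}$ for each $i\in\cS$. Under input $a'$, the $\Lambda_\cS$ are orthogonal, have mean zero, and have norm at most $(2\epsilon^2)^{r/2}$. Centering $F$ and applying the Cauchy--Schwarz inequality proves \eqref{eq:monomial}.

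\emph{Step 2: differences of order $v$ are small.}
Let $s_1,\dots,s_v\in\{0,\dots,s\}$ and $0\le n\le3R$. We claim that
\begin{align}\label{eq:diff}
\Big|\Phi\Big(x^n\prod_{j=1}^v(x^{s_j}-1)\Big)\Big|\le\eta,\qquad\eta=(9\cdot10^{-4})^{\K}\delta .
\end{align}
All degrees here are at most $5R\le m/2$. Expand the product with a counter $g$, as in Section~\ref{sec:conv}, using
\begin{align}
x^{s_j}-1=\big[x^{s_j}-(1+\lambda_g)^{s_j}\big]+\big[(1+\lambda_g)^{s_j}-1\big].
\end{align}
The counter increases when the first bracket is taken. That bracket is divisible by $x-1-\lambda_g$, so terms whose counter reaches $\K+1$ vanish by \eqref{eq:ideal}. At most $4^\K$ terms remain. Each has fewer than $\K$ first brackets and more than $\K$ second brackets, so all its monomials have $\lambda$-degree greater than $\K$.

To a polynomial, associate the series in $z$ whose $r$th coefficient is the sum of the absolute values of its coefficients of $\lambda$-degree $r$. This operation is submultiplicative, coefficient by coefficient. The series of the two brackets are dominated by $2e^{sz}$ and $e^{sz}$. The series of a remaining term is therefore dominated by $2^\K e^{2Rz}$. By \eqref{eq:monomial}, the left side of \eqref{eq:diff} is at most
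\begin{align}
8^\K\delta\sum_{r>\K}\frac{(2R)^r}{r!}\big(2\epsilon\sqrt{r/m}\big)^r
\le8^\K\delta\sum_{r>\K}\Big(\frac{4eR\epsilon}{\sqrt{rm}}\Big)^r
\le8^\K\delta\sum_{r>\K}(1.1\cdot10^{-4})^r\le\eta .
\end{align}

\emph{Step 3: from differences to a polynomial.}
This step is a discrete version of the smoothing proof of Whitney's inequality \cite{dl}. Let $\alpha(x)=\frac1s\sum_{j=0}^{s-1}x^j$. Splitting the binomial expansion of $(\alpha+(1-\alpha))^{2v-1}$ gives
\begin{align}
1=\alpha^vq_1+(1-\alpha)^vq_2 .
\end{align}
Each of $q_1(x)$ and $q_2(x)$ has degree at most $vs\le2R$, and the absolute values of its coefficients sum to at most $8^v$. For $0\le n\le R$, put $\tilde H(n)=\Phi(x^n\alpha^vq_1)$.

Since $1-\alpha$ is an average of the polynomials $1-x^j$, \eqref{eq:diff} gives $|H(n)-\tilde H(n)|\le8^v\eta$. Since $(x-1)\alpha=(x^s-1)/s$, it also bounds the $v$th forward difference for $0\le n\le R-v$:
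\begin{align}
|\Delta^v\tilde H(n)|=s^{-v}\big|\Phi\big(x^n(x^s-1)^vq_1\big)\big|\le s^{-v}8^v\eta .
\end{align}
Let $p$ be the polynomial of degree less than $v$ that agrees with $\tilde H$ at $0,\dots,v-1$. The discrete Taylor formula reads
\begin{align}
\tilde H(n)-p(n)=\sum_{j=0}^{n-v}\binom{n-1-j}{v-1}\Delta^v\tilde H(j).
\end{align}
The binomial coefficients sum to $\binom nv\le(es)^v$. Hence, for $0\le n\le R$,
\begin{align}
|H(n)-p(n)|\le2(8e)^{2\K}\eta\le2\,(0.43)^\K\delta\le\delta .
\end{align}
\end{proof}

To prove Theorem~\ref{thm:symconv}, let $\delta={\tt RMSE}(\mathcal{C})$. The bias and the standard deviation are then at most $\delta$ on every input. Take a window $[u,u+R]$ with $R\le c_0\min\{\M,\sqrt{\K\M}/\epsilon\}$. If $u\le\M/2$, let $a$ have weight $u$ and let $\mathcal{I}$ be its zero coordinates. Otherwise, let $a$ have weight $u+R$ and let $\mathcal{I}$ be its nonzero coordinates. In both cases $m\ge\M/2$, so Lemma~\ref{lem:window} applies. Moreover, $H(n)$ is within $\delta$ of $\varphi(u+n)$ in the first case, and of $\varphi(u+R-n)$ in the second. So $\varphi$ is within $2\delta$ of a polynomial of degree less than $2\K$ on the window, as required.

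\section{Proofs of Technical Lemmas}

\subsection{Proof of Lemma~\ref{lem:poly}}\label{app:poly}

Consider the Blaschke product
\begin{align}
\Big(\frac{z-\rho}{1-\rho z}\Big)^{\K}=\sum_{v\ge0}b_vz^v .
\end{align}
It has modulus one on the unit circle, so $\sum_vb_v^2=1$. Also $b_0=(-\rho)^\K$. Its partial fraction expansion is $(-1/\rho)^\K+\sum_{j=1}^{\K}c_j(1-\rho z)^{-j}$. Hence there is a polynomial $q$ of degree less than $\K$ with $b_v=q(v)\rho^v$ for $v\ge1$ and $q(0)=(-\rho)^\K-(-1/\rho)^\K$. For $\pi=q/q(0)$,
\begin{align}
\sum_{v\ge1}\pi(v)^2\rho^{2v}=\frac{1-\rho^{2\K}}{(\rho^{-\K}-\rho^{\K})^2}=\frac{\rho^{2\K}}{1-\rho^{2\K}} .
\end{align}

\subsection{Proof of Lemma~\ref{lem:report}}\label{app:report}

For any $\epsilon$-DP channel $W$, the ratio $r=dW_b/dW_{b_0}$ lies in $[e^{-\epsilon},e^\epsilon]$ and has mean one under $W_{b_0}$. Taking the mean of $(e^\epsilon-r)(r-e^{-\epsilon})\ge0$, and then using the Cauchy--Schwarz inequality, gives
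\begin{align}\label{eq:chi}
\langle(r-1)^2,W_{b_0}\rangle\le e^\epsilon+e^{-\epsilon}-2=\sigma^{-2},\qquad
\langle\phi,W_b-W_{b_0}\rangle^2\le\sigma^{-2}\,\Var_{W_{b_0}}\phi .
\end{align}
Our reports will satisfy (i) and $\sum_bZ(b)=1$. It is then enough to prove (ii) when $\langle\phi,W^g_{b_0}\rangle=0$. Write $\psi(b)=\langle\phi,W^g_b\rangle$ and $V=\langle\phi^2,W^g_{b_0}\rangle$. Thus $\psi(b_0)=0$ and $\psi(b)^2\le V/\sigma^2$ for all $b$.

\emph{Case $\Ls=2$.}
Take $Z=(1-\hat a,\hat a)$, where $\hat a$ is the rescaled randomized response. The left side of (ii) is $\sigma^2\psi(1-b_0)^2\le V$. Properties (i) and (iii) follow from \eqref{eq:rr}.

\emph{General $\Ls$.}
Let $W^0$ be the channel that picks a uniform $b'\in\cA$ and outputs $b'$ together with the rescaled randomized response $\hat a$ of the bit ``the input equals $b'$''. Let $W$ use branch $W^0$ with probability $1/2$ and each branch $W^g$ with probability $1/(2\K)$, and let it reveal the branch. Then $W$ is $\epsilon$-DP. Fix $b_*\in\cA$ and put $\nu=W_{b_*}$.

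Every function $\chi:\cA\to\mathbb{R}$ has an unbiased estimator from the output of $W$. It equals $2\Ls\chi(b')\hat a$ on branch $0$ and zero elsewhere, and its squared $L^2(\nu)$ norm is at most
\begin{align}\label{eq:branch0}
2\Ls\beta^2\sum_b\chi(b)^2 .
\end{align}
Let $\hat\chi$ be the unbiased estimator of least $L^2(\nu)$ norm. It is the unique one in the span of the densities $dW_b/d\nu$, so it is linear in $\chi$. This span contains the constants, so $\hat1=1$. Define $Z'$ by $\sum_bZ'(b)\chi(b)=\hat\chi$ for all $\chi$. Then $Z'$ satisfies (i), and its entries sum to one.

The function $\psi$ has a second unbiased estimator, equal to $2\K\phi$ on branch $g$ and zero elsewhere. Its squared $L^2(\nu)$ norm is at most $2\K e^\epsilon V$. Since $W_{b_0}\le e^\epsilon\nu$, minimality and \eqref{eq:branch0} give
\begin{align}
\E\hat\psi^2\le e\cdot\min\{2e\K,\ 2\Ls^2\beta^2/\sigma^2\}\,V\le28\min\{\K,\Ls^2\}\,V .
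\end{align}
Let $Z$ be the average of $28\min\{\K,\Ls^2\}$ independent copies of $Z'$. It is $\epsilon_0$-DP by composition, and it satisfies (i) and (ii). Applying \eqref{eq:branch0} to indicator functions gives $\E Z(b)^2\le2e\Ls\beta^2$. Hence $(\E\|Z\|_1^2)^{1/2}\le\Ls\sqrt{2e\Ls}\,\beta\le4\Ls^2/\epsilon$, which is (iii).

\section{Proofs of the Corollaries}\label{app:cor}

We use four known results.
\begin{itemize}
\item[(F1)] Let $\psi:\{0,\dots,R\}\to\{0,1\}$ be non-constant and let $0<\delta\le1/3$. The least degree of a polynomial within $\delta$ of $\psi$ is $\Theta\big(\sqrt{R\min\{R,\,t(\psi)+\log(1/\delta)\}}\big)$ \cite{paturi,dewolf}.
\item[(F2)] If $b_1\le p(n)\le b_2$ for $n=0,\dots,R$, and $|p'|\ge c$ somewhere in $[0,R]$, then $\deg p\ge\sqrt{cR/(c+b_2-b_1)}$ \cite{ns}.
\item[(F3)] Every Boolean function $f$ has an input at which at least $\sqrt{\deg f}$ single-bit flips change its value \cite{huang}.
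\item[(F4)] A $1$-Lipschitz function on an interval of length $R$ is within $O(R/(d+1))$ of a polynomial of degree $d$ (Jackson's theorem \cite{dl}).
\end{itemize}
We also note that a non-constant Boolean function requires $\K\ge2$, and hence $\N>\K\T/2$, when $\epsilon\le1$ and $\delta\le1/6$. Indeed, if $\K=1$ then $\tilde V$ is itself $\epsilon$-DP in each input. By \eqref{eq:chi}, flipping one bit changes its mean by at most $\delta/\sigma<1-2\delta$, which is too little.

\subsection{Proof of Corollary~\ref{cor:main}}

A scheme with error at most $\delta$ has bias at most $\delta$ and $\E_a[\tilde V^2]\le4$. By Theorem~\ref{thm:conv},
\begin{align}
n^*(f,\epsilon_1,\delta)\le5\delta^{-2}(16\Ls^2\M/\epsilon)^{2(\K-1)} .
\end{align}
The lower bound follows from $\N>(\K-1)\T$.

For the upper bound, apply Theorem~\ref{thm:ach} with $\epsilon'=(1+\gamma)\epsilon$. The choice $\theta=\gamma/7$ is allowed, since $(e^{\gamma\epsilon}-1)/(e^{\epsilon'}-1)\ge\gamma/(e^2-1)$. Take $\K=\lceil(7/\gamma)\log(2n^*)\rceil$ and $\N=(\K-1)\T+1$. Then $(1-\theta)^\K\le1/(2n^*)$, so the variance is at most $\delta^2$ and the error is at most $\sqrt2\,\delta$.

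\subsection{Proof of Corollary~\ref{cor:sym}}

Let $d_*=\min\{\sqrt{\M\tau},(\M\tau^2/\epsilon^2)^{1/3}\}\ge1$. Every non-constant restriction $\psi$ of $\varphi$ to a window has $t(\psi)\le t(\varphi)$. By (F1) and Theorem~\ref{thm:symach}, error $\delta$ is reached once $(\K-1)^2\ge C\tau\min\{\M,\sqrt{\K\M}/\epsilon\}$ for a universal $C$. This holds for some $\K=O(d_*)$.

For the lower bound, we may assume that $\M$ exceeds a universal constant, since $\N>\T$ and $d_*\le\M$. Let $R=\lfloor c_0\min\{\M,\sqrt{\K\M}/\epsilon\}\rfloor$ and $t=t(\varphi)$. After reflecting if necessary, $\varphi(t-1)\ne\varphi(t)$. Let $\psi$ be the restriction of $\varphi$ to the window of length $R$ that starts at $\max\{0,t-\lceil R/2\rceil\}$. Then $t(\psi)\ge\min\{t,R/2\}$. By Theorem~\ref{thm:symconv}, $\psi$ is within $2\delta\le1/3$ of a polynomial of degree less than $2\K$. So (F1) gives
\begin{align}
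\K^2=\Omega\big(R\min\{R,\tau\}\big).
\end{align}
If $R=\Theta(\M)$, then $\K=\Omega(\sqrt{\M\tau})$. Otherwise $R=\Theta(\sqrt{\K\M}/\epsilon)$. In that case $R\le\tau$ gives $\K=\Omega(\M)$, and $R>\tau$ gives $\K^3=\Omega(\M\tau^2/\epsilon^2)$. In all cases $\K=\Omega(d_*)$.

\subsection{Proof of Corollary~\ref{cor:relu}}

The upper bound follows from Theorem~\ref{thm:symach} and (F4). For the lower bound, take $R$ as in the previous proof. Let $s=\lfloor c_1R/\K\rfloor$ for a small constant $c_1$, and let $J=\lfloor R/(2s)\rfloor\ge\K/(2c_1)-1$. If $c$ is small enough in terms of $c_1$, then $s\ge1$.

Put $w=\lfloor\M/2\rfloor$. Suppose that a polynomial $p$ of degree less than $2\K$ is within $s/6$ of $\max\{0,n-w\}$ at all integers $n\in[w-Js,w+Js]$. Then the polynomial
\begin{align}
j\mapsto\frac{p(w+(j+1)s)-p(w+js)}{s}
\end{align}
is within $1/3$ of the indicator of $j\ge0$ for $j=-J,\dots,J-1$. By (F1), its degree is $\Omega(J)$, which is impossible for small $c_1$. Theorem~\ref{thm:symconv} now gives ${\tt RMSE}\ge s/12=\Omega(R/\K)$.

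\subsection{Proof of Corollary~\ref{cor:bool}}

The upper bound is the construction of Section~\ref{sec:enc} with $G=f$. For the lower bound, (F3) gives an input $a$ and a set $\mathcal{I}$ of $m\ge\sqrt{\deg f}$ coordinates whose flips change $f(a)$. As before, we may assume that $m$ is large.

Apply Lemma~\ref{lem:window} with $R=\lfloor10^{-5}\min\{m,\sqrt{\K m}\}\rfloor$. The resulting polynomial satisfies $-1/3\le p(n)\le4/3$ for $n=0,\dots,R$, and $|p(1)-p(0)|\ge1-4\delta\ge1/3$. By (F2), $2\K\ge\sqrt{R/6}$. Hence $\K=\Omega(m^{1/3})=\Omega((\deg f)^{1/6})$.

\end{document}
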